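\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,etoolbox}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\usepackage{cleveref}
\AtEndEnvironment{proof}{\qed}

\newcommand{\T}{\mathcal{T}}
\newcommand{\SI}{\mathfrak{T}_{\mathrm{SI}}}
\newcommand{\Conv}{\mathfrak{T}_{\mathrm{conv}}}
\newcommand{\PC}{\mathfrak{T}_{\mathrm{PC}}}
\newcommand{\Gp}{G_{\mathrm{p}}}
\newcommand{\Arr}{\mathit{Arr}}
\newcommand{\Mod}{\mathit{Mod}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Tuf}{\T_{\mathrm{UF}}}
\newcommand{\Tz}{\T_{\equiv}}
\newcommand{\Tnz}{\T_{\not\equiv}}
\newcommand{\Thid}{\T_{\mathrm{hid}}}
\newcommand{\Fz}{F^{\equiv}}
\newcommand{\Fnz}{F^{\not\equiv}}

\begin{document}

\title{How much convexity does theory combination need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
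\institute{}
\maketitle

\begin{abstract}
Oppen proved in 1980 that convex, stably infinite theories can be combined in polynomial time. We determine how far convexity can be weakened, for methods that use the two solvers as subroutines. A decidable theory can be combined in polynomial time with every convex, stably infinite one exactly when it is stably infinite, can handle Horn clauses over equalities, and has polynomial \emph{defect}, a new measure of non-convexity. No complexity assumption is needed. Is there also a best way to weaken convexity on both sides at once? We prove that there is not.
\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{table}[t]
\caption{The two guarantees of the Nelson--Oppen method, and their sharp forms}
\label{tab:summary}
\centering\small
\setlength{\tabcolsep}{8pt}
\begin{tabular}{@{}lll@{}}\toprule
\textbf{Guarantee} & \textbf{Original result} & \textbf{Sharp result}\\\midrule
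Decidability & $\SI\subseteq G(\SI)$ \cite{NO79,Oppen} & $G(\SI)=\SI$ \cite{POPL}\\
Polynomial time & $\Conv\subseteq\Gp(\Conv)$ \cite{Oppen} & $\Gp(\Conv)=\PC$ (\Cref{thm:main})\\
\bottomrule
\end{tabular}
\end{table}

The method of Nelson and Oppen \cite{NO79,Oppen} turns solvers for two theories over disjoint signatures into a solver for their union. It comes with two guarantees. If both theories are stably infinite,\footnote{\Cref{sec:prelim,sec:main} define the terms used here.} the union is decidable. If both are also convex, the method runs in polynomial time, apart from the time spent inside the two solvers.

The first guarantee is now known to be sharp. Przybocki, Toledo and Zohar \cite{POPL} studied the map $G$ that sends a set $X$ of decidable theories to the set of decidable theories whose union with each member of $X$ is decidable. They proved that the stably infinite theories form a fixed point of $G$. In \cite{closure} they closed the classical combination properties under $G$ and intersection, and found ten properties in all; further sharp theorems appear in \cite{shin2}. The main tool in these papers is a \emph{test theory}: a partner built so that any procedure for the combination reveals a property of the given theory. All of these results concern decidability.

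The second guarantee is understood only in special cases. Pratt \cite{Pratt} gave two polynomial-time theories with an NP-hard union, and Schulz \cite{Schulz} found similar obstacles in unification. Bodirsky and Greiner asked when convexity is necessary for polynomial time \cite[Question~2]{BG}, and considered the question too ambitious for arbitrary theories. They proved necessity, unless $\mathrm P=\mathrm{NP}$, for $\omega$-categorical structures that have disequality, are $2$-set-transitive, have no algebraicity, and can ``prevent crosses''. Later work classified the combinations of temporal structures \cite{BGR}, and gave another sufficient condition, based on sampling \cite{sampling}.

We attack the question for arbitrary decidable theories, by carrying the approach of \cite{POPL,closure} over to polynomial time. Let $\Gp$ be the analogue of $G$ in which the union must be solved in polynomial time, using the two solvers as subroutines. Let $\Conv$ be the set of decidable, convex, stably infinite theories. We ask: \textbf{which theories belong to $\Gp(\Conv)$?} The answer is the set $\PC$ of \emph{polynomially convex} theories (\Cref{tab:summary}). It is strictly larger than $\Conv$, and contains theories whose formulas cannot be split into polynomially many convex cases. To find it we replace the spectrum of cardinalities used in \cite{closure} by a spectrum of arrangements. Our main test theories hide a single arrangement, where theirs hide an undecidable set.

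The proof yields a new combination method. For every formula of the first theory, its worst-case number of calls to the convex solver is optimal up to a factor cubic in the number of variables. We also show that the analogy with stable infiniteness breaks down in one respect: there is no largest set of theories that contains $\Conv$ and whose members can all be combined with one another.

One may also allow algorithms that are designed for a particular union of polynomial-time theories. In that setting we obtain an exact answer for complete theories, assuming $\mathrm P\neq\mathrm{NP}$. For other theories we obtain a sufficient condition and, under a stronger assumption, a closely related necessary one. We do not close the gap between these two.

\paragraph*{\textbf{Outline.}}
\Cref{sec:prelim} fixes notation. \Cref{sec:main} states the characterization and gives examples. \Cref{sec:method} presents the combination method, and \Cref{sec:sharp} proves it sharp. \Cref{sec:white} treats theories with polynomial-time solvers, and \Cref{sec:pair} the weakening of convexity on both sides. \Cref{sec:conclusion} concludes. The proofs that concern particular theories are in the appendices.

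\section{Preliminaries}\label{sec:prelim}

\subsection{First-order logic}

Signatures are one-sorted and countable, and always include equality. Symbols are named by binary strings, from which their kind and arity can be read in polynomial time. We write $|\phi|$ for the length of $\phi$ as a string. A \textbf{cube} is a conjunction of literals. We freely add literals $x=x$ to a cube, and assume that it has at least one variable.

A \textbf{theory} $\T$ is a set of sentences. A \textbf{solver} for $\T$ is an oracle that tells whether a cube is satisfiable in a model of $\T$. The theory is \textbf{decidable} if this problem is decidable, and \textbf{tractable} if it is in P. We write $\T_1\sqcup\T_2$ for the union of $\T_1$ and $\T_2$ after their signatures have been made disjoint.

A theory is \textbf{stably infinite} if every satisfiable cube is satisfiable in an infinite model. It is \textbf{convex} if every cube that implies a non-empty disjunction of equalities between variables implies one of them. The theory $\Tuf$ has no axioms, and infinitely many function and predicate symbols of each arity. It is stably infinite, convex and tractable \cite{NO80}.

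\subsection{Arrangements and convexity}\label{sec:arr}

An \textbf{arrangement} of a finite set $V$ of variables is an equivalence relation on $V$. The set $\Pi(V)$ of arrangements is ordered by inclusion, and words such as ``below'' and ``minimal'' refer to this order. For $\alpha\in\Pi(V)$, let $\eq(\alpha)$ be the conjunction of the equalities $x=y$ with $(x,y)\in\alpha$. Let $\delta_\alpha$ be $\eq(\alpha)$ together with the disequalities for all other pairs. If $V$ is the set of variables of the cube $\phi$, its \textbf{arrangement spectrum} is
\[
\Arr_\T(\phi)=\{\alpha\in\Pi(V): \phi\wedge\delta_\alpha\text{ is $\T$-satisfiable}\}.
\]
By naming subterms, a cube of $\T_1\sqcup\T_2$ can be \textbf{purified} in polynomial time into an equisatisfiable cube $\phi_1\wedge\phi_2$. Here $\phi_i$ is in the signature of $\T_i$, and $\phi_1,\phi_2$ have the same variables.

\begin{lemma}[\cite{NO79,Oppen,TH}]\label{lem:no}
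Let $\T_1,\T_2$ be stably infinite, and let $\phi_1,\phi_2$ be cubes in their respective signatures with the same variables. Then $\phi_1\wedge\phi_2\wedge\delta_\alpha$ is $\T_1\sqcup\T_2$-satisfiable if and only if $\alpha\in\Arr_{\T_1}(\phi_1)\cap\Arr_{\T_2}(\phi_2)$. In that case it is satisfiable in an infinite model.
\end{lemma}

Call $C\subseteq\Pi(V)$ \textbf{convex} if $\alpha,\beta\in C$ implies $\alpha\cap\beta\in C$. The following fact is folklore.

\begin{lemma}\label{lem:convex}
A theory is convex if and only if all its arrangement spectra are convex.
\end{lemma}
\begin{proof}
Let $\T$ be convex, $\alpha,\beta\in\Arr_\T(\phi)$ and $\gamma=\alpha\cap\beta$. Each pair outside $\gamma$ is outside $\alpha$ or outside $\beta$, so $\phi\wedge\eq(\gamma)$ does not imply the corresponding equality. By convexity it does not imply their disjunction, so $\gamma\in\Arr_\T(\phi)$. Conversely, suppose that $\phi$ implies none of the equalities $x_i=y_i$, whose variables we may assume occur in $\phi$. Choose $\alpha_i\in\Arr_\T(\phi)$ without $(x_i,y_i)$. If the spectrum is convex it contains $\bigcap_i\alpha_i$, which falsifies all these equalities.
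\end{proof}

By these two lemmas, $\Conv$ is closed under $\sqcup$, since restricting arrangements to fewer variables preserves intersections.

For convex $C$, let $\cl_C(\gamma)$ be the least member of $C$ above $\gamma$, or $\infty$ if there is none. When $C$ is the spectrum of a cube $\phi$ in a convex theory, $O(|V|^2)$ solver calls compute it: we test whether $\phi\wedge\eq(\gamma)$ is satisfiable, and which equalities it implies.

A \textbf{Horn clause} is an implication from a possibly empty conjunction of equalities between variables to one such equality, or to $\bot$. The arrangements that satisfy a set $H$ of Horn clauses form a convex set $\Mod(H)$. Every convex set $C$ has this form: take the clauses saying that $\eq(\gamma)$ implies the equalities of $\cl_C(\gamma)$, or implies $\bot$ if $\cl_C(\gamma)=\infty$.

Horn clauses can be encoded in $\Tuf$. We write $\bar x=\bar y\to u=v$ as $f(\bar x)=u\wedge f(\bar y)=v$, and $\bar x=\bar y\to\bot$ as $P(\bar x)\wedge\neg P(\bar y)$, with a fresh symbol each time. An interpretation satisfies the clause exactly when the fresh symbol can be interpreted so as to satisfy the encoding.

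\subsection{The Galois connection for polynomial time}

Two decidable theories are \textbf{polynomially combinable} if satisfiability of cubes in $\T_1\sqcup\T_2$ can be decided in polynomial time, with solvers for $\T_1$ and $\T_2$ as oracles. The algorithm may depend on both theories. If the theories are tractable, this just says that $\T_1\sqcup\T_2$ is tractable.

For a set $X$ of decidable theories, $\Gp(X)$ is the set of decidable theories that are polynomially combinable with every member of $X$. Since the relation is symmetric, $\Gp$ is an antitone Galois connection, like the map $G$ of \cite{POPL}. In particular, $X\subseteq\Gp(\Gp(X))$ and $\Gp(\Gp(\Gp(X)))=\Gp(X)$. Oppen's procedure \cite{Oppen} shows that $\Conv\subseteq\Gp(\Conv)$.

\section{So, how much convexity?}\label{sec:main}

A set fails to be convex when the intersection of two members falls outside it. We measure how many members can fail in this way simultaneously. The notion is an analogue of the visually independent sets of convex geometry \cite{MV}.

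\begin{definition}
Let $S\subseteq\Pi(V)$. A set $A\subseteq S$ is \emph{independent in $S$} if $\bigcap B\notin S$ for every $B\subseteq A$ with $|B|\geq2$. The \emph{defect} $\df(S)$ is the largest size of an independent set. A theory $\T$ has \emph{polynomial defect} if $\df(\Arr_\T(\phi))$ is bounded by a polynomial in $|\phi|$.
\end{definition}

\begin{lemma}\label{lem:defect}
A set $S$ is convex if and only if $\df(S)\leq1$. We always have $\df(S\cup S')\leq\df(S)+\df(S')$. Moreover, $\df(S)$ is the maximum, over convex sets $C$, of the number of minimal elements of $S\cap C$.
\end{lemma}
\begin{proof}
The first claim is immediate. If $A$ is independent in $S\cup S'$, then $A\cap S$ is independent in $S$ and $A\cap S'$ in $S'$, which gives the second. For the third, an intersection of two or more minimal elements of $S\cap C$ lies in $C$ and strictly below them, hence outside $S$. So these elements are independent. Conversely, let $A$ be independent and let $C$ be its closure under intersection. Then $S\cap C=A$, and no two members of $A$ are comparable.
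\end{proof}

\begin{definition}
The \emph{Horn problem} of $\T$ asks, for a cube $\phi$ and a finite set $H$ of Horn clauses over its variables, whether $\Arr_\T(\phi)\cap\Mod(H)\neq\emptyset$. The theory is \emph{Horn-solvable} if this can be decided in polynomial time with a solver for $\T$.
\end{definition}

\begin{definition}
A decidable theory is \emph{polynomially convex} if it is stably infinite and Horn-solvable, and has polynomial defect. The set of these theories is $\PC$.
\end{definition}

We have $\Conv\subseteq\PC$. Indeed, the defect of a convex theory is at most $1$. Its Horn problem is solved by starting from the least arrangement, and applying $\cl$ and the clauses alternately until we fail or no more classes are merged.

\begin{theorem}\label{thm:main}
$\Gp(\Conv)=\PC$.
\end{theorem}
\begin{proof}
The two inclusions are \Cref{thm:method,thm:sharp}.
\end{proof}

\begin{theorem}\label{thm:three}
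Iterating $\Gp$ from $\Conv$ produces exactly three sets:
\[
\Conv\subsetneq\Gp(\PC)\subsetneq\PC=\Gp(\Gp(\PC)).
\]
\end{theorem}
\begin{proof}
The inclusions and the equality follow from \Cref{thm:main}, from $\Conv\subseteq\PC$, and from the properties of a Galois connection. The second inclusion is strict by \Cref{thm:pair}. For the first, let $\T_\vee$ have three constants and the axiom $c=a\vee c=b$. It is not convex. A cube of $\T\sqcup\T_\vee$ can be decided by adding each disjunct in turn, and treating $a,b,c$ as symbols of $\Tuf$. So $\T_\vee\in\Gp(\PC)$ by \Cref{thm:main}.
\end{proof}

\subsection{Examples and separations}\label{sec:examples}

Our examples and test theories share a format. For a tuple $\bar x$ of $n$ variables, let $\alpha[\bar x]=\{(i,j):(x_i,x_j)\in\alpha\}$ be the arrangement that $\alpha$ induces on the positions $1,\dots,n$. The map $\alpha\mapsto\alpha[\bar x]$ preserves intersections. Suppose that each predicate symbol $P$ of a relational signature comes with a set $S_P$ of arrangements of its positions. The resulting \textbf{one-atom theory} has the following universally quantified axioms, for all $P\neq P'$:
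\[
P(\bar x)\to\bigvee_{\alpha\in S_P}\delta_\alpha(\bar x),\qquad
P(\bar x)\wedge P(\bar y)\to\bar x=\bar y,\qquad
\neg\bigl(P(\bar x)\wedge P'(\bar y)\bigr).
\]
The last two axioms adapt the exclusion axioms of the test theories in \cite{closure}.

\begin{lemma}\label{lem:one}
Every one-atom theory is stably infinite. From a cube $\psi$ we can compute in polynomial time, without knowing the sets $S_P$, a set $H_\psi$ of Horn clauses and at most one atom $P(\bar x)$ such that
\[
\Arr(\psi)=\{\alpha\in\Mod(H_\psi):\alpha[\bar x]\in S_P\},
\]
where the last condition is dropped if there is no atom. Each clause of $H_\psi$ is an equality or has conclusion $\bot$. If all the sets $S_P$ are convex, then the theory is convex, and satisfiability of $\psi$ can be decided in polynomial time from at most one value $\cl_{S_P}(\gamma)$, where $\gamma$ depends only on $\psi$.
\end{lemma}

Now take symbols $R_d$ of arity $2d$, for $d\geq1$, and view their arguments as $d$ pairs $(x_1,y_1),\dots,(x_d,y_d)$. For $X\subseteq[d]=\{1,\dots,d\}$, let $\alpha_X$ identify $x_i$ with $y_i$ for $i\in X$, and identify nothing else. Given families $F_d$ of subsets of $[d]$, let $\T[F]$ be the one-atom theory with $S_{R_d}=\{\alpha_X:X\in F_d\}$. Put
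\[
\Fz_d=\{X\subseteq[d]:|X|\equiv0 \pmod 3\},\qquad
\Fnz_d=\{X\subseteq[d]:|X|\not\equiv0 \pmod 3\},
\]
and let $\Tz=\T[\Fz]$ and $\Tnz=\T[\Fnz]$. These theories impose one checksum on a list of equalities.

\begin{proposition}\label{prop:mod}
$\Tz$ and $\Tnz$ are tractable and polynomially convex. However, at least $2^{2d/3-2}$ convex sets are needed to write the spectrum of $R_d(x_1,y_1,\dots,x_d,y_d)$ in $\Tz$ as a union.
\end{proposition}

The proof uses the linear algebra of the Oddtown and Eventown theorems \cite{BF}. Horn formulas with one congruence constraint were studied in \cite{BGG}, following work on submodular minimization \cite{NSZ}, and the Horn-solvability of these two theories is close to results proved there.

\begin{proposition}\label{prop:indep}
For decidable theories, none of the three conditions that define polynomial convexity follows from the other two.
\end{proposition}

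\section{A new combination method}\label{sec:method}

\Cref{alg:main} repeatedly proposes an arrangement on behalf of the first theory. When the convex theory rejects it, the reason is recorded as a Horn clause. Loops of this kind are familiar from Horn learning \cite{AFP} and from model-based theory combination \cite{dMB}. What matters here is that every proposal is \emph{minimal}.

\begin{algorithm}[t]
\caption{Deciding whether $S=\Arr_{\T_1}(\phi_1)$ meets $C=\Arr_{\T_2}(\phi_2)$, for $\T_1\in\PC$ and $\T_2\in\Conv$.}\label{alg:main}
\begin{algorithmic}[1]
\Function{PC+Conv}{$\phi_1,\phi_2$}
\State $H\gets\emptyset$
\While{$S\cap\Mod(H)\neq\emptyset$}
  \State $\alpha\gets$ a minimal element of $S\cap\Mod(H)$
  \State $\beta\gets\cl_C(\alpha)$
  \If{$\beta=\alpha$} \Return true
  \ElsIf{$\beta=\infty$} add $\eq(\alpha)\to\bot$ to $H$
  \Else{} add $\eq(\alpha)\to x=y$ to $H$, for some $(x,y)\in\beta\setminus\alpha$
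  \EndIf
\EndWhile
\State \Return false
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:method}
\Cref{alg:main} is correct, and runs its loop at most $|V|\cdot\df(S)$ times, where $V$ is the set of variables. Consequently, $\PC\subseteq\Gp(\Conv)$.
\end{theorem}
\begin{proof}
Every member of $C$ that lies above $\alpha$ also lies above $\cl_C(\alpha)$. Hence $C\subseteq\Mod(H)$ throughout, and the answer ``false'' is correct. The answer ``true'' is given only when $\alpha\in S\cap C$.

Let $\alpha_i$ be the proposal of round $i$, and let $H_i$ be the value of $H$ at the start of that round. The clause added in round $i$ excludes $\alpha_i$, so the proposals are distinct. We claim that the proposals with any fixed number of classes are independent in $S$. Let $B$ consist of two or more of them, the earliest being $\alpha_i$. Since $H$ only grows, $B\subseteq\Mod(H_i)$, and therefore $\bigcap B\in\Mod(H_i)$. Distinct arrangements with the same number of classes are incomparable, so $\bigcap B$ is strictly below $\alpha_i$. The minimality of $\alpha_i$ gives $\bigcap B\notin S$, as claimed. There are $|V|$ possible numbers of classes, which proves the bound.

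To implement line 4, go through the pairs of variables, and temporarily add the clause $x=y\to\bot$ whenever the Horn problem remains solvable. Every solution that survives contains all the pairs that were not excluded, and no others. It is therefore unique, and minimal in $S\cap\Mod(H)$.

Thus a round needs $O(|V|^2)$ instances of the Horn problem of $\T_1$, and $O(|V|^2)$ calls to the solver for $\T_2$. The number of rounds, and with it the size of $H$, is polynomial. Purification and \Cref{lem:no} finish the proof.
\end{proof}

\begin{example}
Linear rational arithmetic is convex, stably infinite and tractable. By \Cref{prop:mod,thm:method}, its combination with $\Tnz$ is tractable. Oppen's theorem does not apply, as $\Tnz$ is not convex.

The usual remedy of splitting on implied disjunctions is also insufficient. Consider the atom $R_{3e}(x_1,y_1,\dots,x_{3e},y_{3e})$. Divide its pairs into $e$ triples, and let the other theory say that the three equalities of each triple are equivalent. Whenever a proper subset of the triples has been merged, $\Tnz$ implies that some further pair is equal, and implies no shorter disjunction of new equalities. Splitting therefore visits all $2^e$ unions of triples.
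\end{example}

\subsection{Sharpness}\label{sec:sharp}

An independent set gives many convex sets that are almost indistinguishable.

\begin{lemma}\label{lem:adv}
Let $A$ be independent in $S$. There are convex sets $C_0$ and $C_\alpha$, for $\alpha\in A$, with $S\cap C_0=\emptyset$ and $S\cap C_\alpha=\{\alpha\}$, and with the following property. For each arrangement $\gamma$, there is at most one $\alpha\in A$ with $\cl_{C_\alpha}(\gamma)\neq\cl_{C_0}(\gamma)$.
\end{lemma}
\begin{proof}
Put $C_0=\{\bigcap B:B\subseteq A,\ |B|\geq2\}$ and $C_\alpha=C_0\cup\{\alpha\}$. These sets are convex, and meet $S$ as stated. Let $B$ be the set of members of $A$ above $\gamma$. If $|B|\geq2$, all the closures of $\gamma$ equal $\bigcap B$. If $|B|\leq1$, they all equal $\infty$, except that $\cl_{C_\alpha}(\gamma)=\alpha$ when $B=\{\alpha\}$.
\end{proof}

This already shows that \Cref{alg:main} is nearly optimal. Take a cube $\phi$ of a stably infinite theory, with variables $\bar x$ and spectrum $S$, and a largest independent set $A$. Let the partner be the one-atom theory with $S_P=C_0$. By \Cref{lem:one,lem:adv}, each call to its solver distinguishes $C_0$ from at most one $C_\alpha$. So a deterministic method that is correct for all convex partners must make at least $\df(S)$ such calls on $\phi\wedge P(\bar x)$. \Cref{alg:main} makes $O(|V|^3\,\df(S))$.

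For sharpness we need more, namely a single test theory that defeats every algorithm. We obtain it by diagonalization in the style of \cite{BGS}.

\begin{theorem}\label{thm:sharp}
$\Gp(\Conv)\subseteq\PC$.
\end{theorem}
\begin{proof}
Let $\T\in\Gp(\Conv)$. We use one test theory for each condition.

\smallskip\noindent\textbf{Stable infiniteness.}
This test is from \cite{POPL}. Suppose that $\phi$ is a satisfiable cube with no infinite model. By compactness, its models have at most $n$ elements, for some $n$. Fix an undecidable set $U\subseteq\mathbb N$. Take nullary predicates $P_k$ and, for $k\in U$, the axiom that $P_k$ implies the existence of more than $n$ elements. Infinite structures satisfy these axioms trivially, so this theory is stably infinite, convex and tractable. In its combination with $\T$, the cube $\phi\wedge P_k$ is satisfiable exactly when $k\notin U$. This is impossible, since a polynomially combinable pair has a decidable union.

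\smallskip\noindent\textbf{Horn-solvability.}
The encoding in \Cref{sec:arr} reduces the Horn problem of $\T$ to satisfiability in $\T\sqcup\Tuf$. The theory $\Tuf$ is in $\Conv$, and its solver can be simulated in polynomial time.

\smallskip\noindent\textbf{Polynomial defect.}
Suppose that the defect of $\T$ is not polynomial. We build a one-atom theory $\T'$. For each cube $\phi$ of $\T$, with variables $\bar x$, it has a symbol $P_\phi$ of matching arity, whose name spells out $\phi$. Put $\chi_\phi=\phi\wedge P_\phi(\bar x)$, and identify the variables $\bar x$ with the positions of $P_\phi$. By \Cref{lem:no},
\begin{equation}\label{eq:chi}
\chi_\phi\text{ is $\T\sqcup\T'$-satisfiable}\iff\Arr_\T(\phi)\cap S_{P_\phi}\neq\emptyset.
\end{equation}
Enumerate effectively the oracle machines $M_1,M_2,\dots$ that are equipped with polynomial time bounds $p_1,p_2,\dots$. Initially every $S_P$ is empty.

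At stage $i$, choose $\phi$ with $\df(\Arr_\T(\phi))>p_i(|\chi_\phi|)$, such that the name of $P_\phi$ is longer than all symbols chosen and all queries asked at earlier stages. Such a cube exists, since only finitely many are excluded and $|\chi_\phi|$ is polynomial in $|\phi|$. It can be found by search, since $\T$ is decidable. Apply \Cref{lem:adv} to a largest independent set $A$ in $\Arr_\T(\phi)$. Set $S_{P_\phi}=C_0$, and run $M_i$ on $\chi_\phi$ with solvers for $\T$ and for the current version of $\T'$.

If $M_i$ accepts, keep $S_{P_\phi}=C_0$. Suppose that it rejects. It has asked fewer than $|A|$ queries. By \Cref{lem:one,lem:adv}, there is an $\alpha\in A$ such that replacing $C_0$ by $C_\alpha$ changes none of the answers. Make this replacement. In both cases $M_i$ is wrong on $\chi_\phi$, by \eqref{eq:chi}. Later stages only affect symbols too long to occur in this run.

All the sets $S_P$ are convex, so $\T'$ is convex and stably infinite. It is decidable, since $S_P$ is final once the construction has chosen a symbol longer than $P$. Hence $\T'\in\Conv$, but no $M_i$ decides $\T\sqcup\T'$. This is a contradiction.
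\end{proof}

\section{Theories with polynomial-time solvers}\label{sec:white}

The last test theory above need not be tractable. This cannot be avoided without an assumption: if $\mathrm P=\mathrm{NP}$, any two tractable, stably infinite theories have a tractable union, by \Cref{lem:no}. We now ask what remains true when all theories are tractable. Polynomial convexity is still sufficient, by \Cref{thm:method}.

A theory has \textbf{joint satisfiability} if the conjunction of two satisfiable cubes with no common variables is always satisfiable. Every complete theory has it, and so does the theory of any single structure. Here nothing beyond convexity is possible. The reduction below follows the pattern of \cite{Pratt,BG}.

\begin{theorem}\label{thm:complete}
Let $\T$ have joint satisfiability and not be convex. Then $\T$ does not have polynomial defect, and satisfiability of cubes in $\T\sqcup\Tuf$ is NP-hard.
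\end{theorem}
\begin{proof}
Choose $\phi$ and $\alpha,\beta\in\Arr_\T(\phi)$ with $\alpha\cap\beta\notin\Arr_\T(\phi)$. Let $\Phi_k$ be the conjunction of $k$ copies of $\phi$ on disjoint variables. By joint satisfiability, each of the $2^k$ ways of assigning $\alpha$ or $\beta$ to the copies extends to a member of $\Arr_\T(\Phi_k)$. Fix one extension for each. An intersection of two or more of them restricts to $\alpha\cap\beta$ on some copy. So they are independent, and $\df(\Arr_\T(\Phi_k))\geq2^k$.

Now take a 3-CNF formula in $k$ variables. To each copy add Horn clauses that define the convex set $\{\alpha,\beta,\alpha\cap\beta\}$. This leaves the choices $\alpha$ and $\beta$, which we read as true and false. They are incomparable, so each is recognized by one equality. For every clause of the formula, add the Horn clause saying that the equalities which falsify its literals imply $\bot$. This instance of the Horn problem is solvable exactly when the formula is satisfiable, and it can be encoded in $\T\sqcup\Tuf$.
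\end{proof}

\begin{corollary}
Let $\T$ be a decidable theory with joint satisfiability. Then $\T\in\Gp(\Conv)$ if and only if $\T\in\Conv$. If $\T$ is tractable and $\mathrm P\neq\mathrm{NP}$, this is also equivalent to $\T\sqcup\T'$ being tractable for every tractable $\T'\in\Conv$.
\end{corollary}
\begin{proof}
Combine \Cref{thm:main,thm:complete}, noting that the test for stable infiniteness in \Cref{thm:sharp} is tractable.
\end{proof}

For other theories we use a non-uniform, almost-everywhere form of the exponential time hypothesis \cite{IP}:
\begin{quote}
(H) There is an $\varepsilon>0$ such that, for all but finitely many $k$, every Boolean circuit that decides satisfiability of 3-CNF formulas in $k$ variables has size at least $2^{\varepsilon k}$.
\end{quote}
By \Cref{lem:defect}, polynomial defect bounds the number of minimal elements of $\Arr_\T(\phi)\cap C$ for all convex $C$. The next theorem gives such a bound for the sets $C$ that come from a tractable partner.

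\begin{theorem}\label{thm:eth}
Assume \textup{(H)}. Let $\T$ be a tractable theory whose union with every tractable member of $\Conv$ is tractable. Then $\T$ is stably infinite and Horn-solvable. Moreover, for every tractable $\T'\in\Conv$ and all cubes $\phi,\phi'$ with the same variables, the number of minimal elements of $\Arr_\T(\phi)\cap\Arr_{\T'}(\phi')$ is bounded by a polynomial in $|\phi|+|\phi'|$ that depends only on $\T$ and $\T'$.
\end{theorem}
\begin{proof}
The first two tests in \Cref{thm:sharp} are tractable, which gives the first assertion. Fix $\T'$. For cubes $\phi,\phi'$ with variables $V$, let $M$ be the set of minimal elements of $S=\Arr_\T(\phi)\cap\Arr_{\T'}(\phi')$. Encode arrangements as vectors of $|V|^2$ bits. For a Boolean circuit $\Gamma$ on such vectors, define
\[
D_{\phi,\phi',\Gamma}=\left\{\gamma\in\Pi(V):
\begin{array}{l}
\text{no member of $M$ is below $\gamma$, or exactly}\\
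\text{one is, and $\Gamma$ accepts that member}
\end{array}\right\}.
\]
This set is closed downwards, hence convex.

Membership in it can be tested in polynomial time, because $\T\sqcup\T'$ is tractable. Add to $\phi\wedge\phi'$ the disequalities for all pairs outside $\gamma$. If the result is unsatisfiable, no member of $M$ is below $\gamma$. Otherwise, add further disequalities greedily to find some $m\in M$ below $\gamma$. There is a second such member exactly when some element of $S$ below $\gamma$ omits a pair of $m$, which takes one test for each pair.

Let $\T''$ be the one-atom theory with symbols $P_{\phi,\phi',\Gamma}$ and these sets. In a downward closed set, the closure of $\gamma$ is $\gamma$ or $\infty$. So $\T''$ is a tractable member of $\Conv$ by \Cref{lem:one}, and so is $\T'\sqcup\T''$ by Oppen's theorem. By hypothesis, $\T\sqcup\T'\sqcup\T''$ is tractable. The cube $\phi\wedge\phi'\wedge P_{\phi,\phi',\Gamma}(\bar x)$, where $\bar x$ lists $V$, is satisfiable exactly when $\Gamma$ accepts a member of $M$. We can therefore decide this last condition in polynomial time.

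We may assume $|M|\geq16$. Put $k=\lfloor\frac12\log_2|M|\rfloor-1$, so that $2^{2k}<|M|<2^{2k+4}$ and $k\leq|V|^2$. A random affine map $h$ from $\mathbb F_2^{|V|^2}$ to $\mathbb F_2^k$ takes pairwise independent, uniform values on $M$. By Chebyshev's inequality, $h(M)$ misses a given point with probability at most $2^k/|M|$. A union bound gives an $h$ with $h(M)=\mathbb F_2^k$.

A 3-CNF formula $\theta$ in $k$ variables is now satisfiable exactly when $\theta\circ h$ accepts a member of $M$. Hard-wiring $\phi$, $\phi'$ and $h$ yields a circuit for this problem, of size polynomial in $\ell=|\phi|+|\phi'|$. By (H) we have $k=O(\log\ell)$, and so $|M|$ is polynomial in $\ell$.
\end{proof}

\section{Theories that cannot be combined with each other}\label{sec:pair}

Stable infiniteness is the best possible hypothesis for both theories at once, since $G(\SI)=\SI$. One might hope for a best symmetric replacement for convexity as well. That would be a largest set $X$ with $\Conv\subseteq X\subseteq\Gp(X)$.

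Adapting a notion of \cite{closure}, call $\T$ \textbf{polynomially self-combinable} if it is polynomially combinable with itself. By \Cref{thm:main}, the union of all the sets $X$ above consists exactly of the polynomially self-combinable members of $\PC$. So the question is whether any two of these can be combined.

\begin{theorem}\label{thm:pair}
There is a theory $\Thid\in\PC$ such that $\Tz$ and $\Thid$ are each polynomially self-combinable, but are not polynomially combinable with each other.
\end{theorem}

The theory $\Thid$ is essentially $\Tnz$ with one exceptional set $Z_d\in\Fz_d$ allowed for some values of $d$. As in the test theory $\T_=^>$ of \cite{closure}, the exception matters only when the partner rules out all the ordinary solutions. A second copy of $\Thid$ cannot do this in a way that hides $Z_d$. A convex partner can do it only by also ruling out almost all candidates for $Z_d$. But $\Tz$ removes the ordinary solutions and keeps every candidate. The proof is in Appendix~\ref{app:pair}.

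\begin{corollary}
Among the sets $X$ with $\Conv\subseteq X\subseteq\Gp(X)$, there is no largest one.
\end{corollary}
\begin{proof}
Both $\Conv\cup\{\Tz\}$ and $\Conv\cup\{\Thid\}$ are such sets, and no such set contains their union.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have found the sharp form of Oppen's polynomial-time combination theorem. Against convex partners, convexity can be weakened to polynomial convexity and no further, and the defect determines the number of calls to the convex solver up to a factor polynomial in the number of variables. For complete theories the weakening gains nothing, and on both sides at once it has no optimal form.

Three questions remain. The first is to describe $\Gp(\PC)$ directly. The second is whether the necessary condition of \Cref{thm:eth} is also sufficient for tractable partners. The third is whether the test theories, which use infinite signatures like those of \cite{POPL,closure}, can be replaced by theories over finite signatures.

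\appendix

\section{Proof of \Cref{lem:one}}

If two different predicate symbols occur positively in $\psi$, put $H_\psi=\{\bot\}$. Otherwise, start with the equalities and disequalities of $\psi$, written as Horn clauses. If some predicate symbol occurs positively, choose one positive atom $P(\bar x)$. Add the equalities $\bar x=\bar y$ for every other positive atom $P(\bar y)$, and the clause $\bar x=\bar y\to\bot$ for every literal $\neg P(\bar y)$.

The axioms force every member of $\Arr(\psi)$ to satisfy the stated conditions. Conversely, let $\alpha$ satisfy them. Interpret the variables according to $\alpha$ in an infinite set, make $P$ true of the value of $\bar x$ only, and make all other predicates empty. This is a model of the theory and of $\psi\wedge\delta_\alpha$. The formula for $\Arr(\psi)$ and stable infiniteness follow.

Suppose that all the sets $S_P$ are convex. Then $\Arr(\psi)$ is convex, and \Cref{lem:convex} applies. Let $\epsilon$ be the least arrangement that satisfies the equalities in $H_\psi$. If there is no atom, $\psi$ is satisfiable exactly when $\epsilon\in\Mod(H_\psi)$.

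Otherwise put $\beta=\cl_{S_P}(\epsilon[\bar x])$. If $\beta=\infty$, then $\psi$ is unsatisfiable. If not, let $\epsilon'$ be generated by $\epsilon$ and the pairs $(x_i,x_j)$ with $(i,j)\in\beta$. Then $\epsilon'[\bar x]=\beta$, and $\epsilon'$ is below every member of $\Arr(\psi)$. Clauses with conclusion $\bot$ remain true when an arrangement shrinks. So $\psi$ is satisfiable exactly when $\epsilon'\in\Mod(H_\psi)$. \qed

\section{Proof of \Cref{prop:mod}}\label{app:mod}

We first fix notation for any theory $\T[F]$. Let $\psi$ be a cube for which \Cref{lem:one} returns an atom $R_d(x_1,y_1,\dots,x_d,y_d)$. Let $H^+_\psi$ consist of $H_\psi$ and the clauses $u=v\to\bot$, for all arguments $u,v$ taken from different pairs of the atom. Put $X(\alpha)=\{i:(x_i,y_i)\in\alpha\}$. The map $X$ preserves intersections, and
\begin{equation}\label{eq:mod}
\Arr(\psi)=\{\alpha\in\Mod(H^+_\psi):X(\alpha)\in F_d\}.
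\end{equation}
For a cube with no atom, put $H^+_\psi=H_\psi$. Its spectrum is $\Mod(H_\psi)$, so its defect is at most $1$ and its Horn problem is solved by propagation.

Identify subsets of $[d]$ with their indicator vectors $t$. The families $\Fnz_d$ and $\Fz_d$ are the sets where the polynomials $\sum_it_i$ and $1-(\sum_it_i)^2$ over $\mathbb F_3$ do not vanish. So in both cases $F_d=\{X:f(X)\neq0\}$, where
\[
f(X)=\sum_{M\subseteq X,\ |M|\leq2}c_M
\]
for some coefficients $c_M\in\mathbb F_3$. There are at most $(d+1)^2$ sets $M$.

\smallskip\noindent\textbf{Defect.}
Let $A$ be independent in $\Arr(\psi)$. For distinct $\alpha,\beta\in A$, the intersection $\alpha\cap\beta$ is in $\Mod(H^+_\psi)$ but not in $\Arr(\psi)$. So the matrix with entries $f(X(\alpha)\cap X(\beta))$, indexed by $A\times A$, is diagonal with non-zero diagonal entries. It is also a sum of matrices of rank at most $1$, one for each $M$. Hence $|A|\leq(d+1)^2$.

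\smallskip\noindent\textbf{The Horn problem.}
Given $H$, let $C=\Mod(H^+_\psi\cup H)$. For each $M$, use propagation to compute the least $\beta_M\in C$ with $M\subseteq X(\beta_M)$, and discard $M$ if there is none. For $\alpha\in C$ we have $M\subseteq X(\alpha)$ exactly when $\beta_M$ exists and $\beta_M\subseteq\alpha$. Let $c'_\beta$ be the sum of the $c_M$ with $\beta_M=\beta$. Then
\[
f(X(\alpha))=\sum_{\beta\subseteq\alpha}c'_\beta\qquad\text{for all }\alpha\in C.
\]
If the instance has a solution, some $c'_\beta$ is non-zero. For a minimal such $\beta$ we get $f(X(\beta))=c'_\beta\neq0$, so $\beta$ is a solution. It therefore suffices to test the arrangements $\beta_M$. This takes polynomial time and needs no oracle, so both theories are tractable and Horn-solvable.

\smallskip\noindent\textbf{Convex cases.}
Every subset of $[d-2]$ extends to a member of $\Fz_d$ by adding some of the last two elements. So $|\Fz_d|\geq2^{d-2}$ for $d\geq2$, and this is also true for $d=1$. The last assertion of the proposition then follows from the next lemma. \qed

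\begin{lemma}\label{lem:town}
If $\mathcal E\subseteq\Fz_d$ is closed under intersection, then $|\mathcal E|\leq2^{d/3}$.
\end{lemma}
\begin{proof}
Group the elements of $\bigcup\mathcal E$ according to the members of $\mathcal E$ that contain them. The group of $i$ has indicator function $\prod_{X\ni i}1_X\prod_{X\not\ni i}(1-1_X)$, where $X$ ranges over $\mathcal E$. The first product is non-empty, so this expands into an integer combination of indicator functions of members of $\mathcal E$. Hence each group has size divisible by $3$, and there are at most $d/3$ groups. Every member of $\mathcal E$ is a union of groups.
\end{proof}

\section{Proof of \Cref{thm:pair}}\label{app:pair}

We shall choose each $F_d$ to be $\Fnz_d$ or $\Fnz_d\cup\{Z_d\}$, with $Z_d\in\Fz_d$. To obtain $\Thid$ from $\T[F]$, add a nullary predicate $Q_{\psi,H}$ for every instance $(\psi,H)$ of the Horn problem of $\T[F]$, with a name that spells out the instance. Add the axiom $\neg Q_{\psi,H}$ whenever the instance has no solution.

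The $Q$-literals of a cube do not interact with its other literals. If they are unsatisfiable its spectrum is empty, and otherwise they can be ignored.

\smallskip\noindent\textbf{Polynomial convexity.}
For any choice of the $F_d$, the theory $\Thid$ is stably infinite. It is Horn-solvable: one call checks the $Q$-literals of the cube, and a second checks $Q_{\psi,H}$, where $\psi$ is the rest of the cube. By \eqref{eq:mod}, a spectrum of $\T[F]$ is the union of a spectrum of $\Tnz$ and, possibly, the convex set $\{\alpha\in\Mod(H^+_\psi):X(\alpha)=Z_d\}$. So the defect is polynomial, by \Cref{lem:defect,prop:mod}. Decidability is ensured next.

\smallskip\noindent\textbf{The choice of the sets $Z_d$.}
Consider an instance $(\psi,H)$ of the Horn problem whose atom has the symbol $R_d$. It is solvable exactly when $F_d$ meets
\[
\mathcal E=\{X(\alpha):\alpha\in\Mod(H^+_\psi\cup H)\},
\]
a family closed under intersection. Adding $Z$ to $\Fnz_d$ changes the answer only if $Z\in\mathcal E\subseteq\Fz_d$. By \Cref{lem:town}, this happens for at most $2^{d/3}$ sets $Z$. A query of length $\ell$ to the solver for $\Thid$ is determined by at most $\ell$ instances of the Horn problem: one for each positive $Q$-literal, and one for the literals without $Q$.

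Let $\chi_d$ be the conjunction of the $R_d$-atoms of $\Tz$ and of $\Thid$, applied to the same $2d$ distinct variables. It is satisfiable exactly when $F_d$ meets $\Fz_d$. Take the machines $M_i$ and bounds $p_i$ from the proof of \Cref{thm:sharp}, and start with $F_d=\Fnz_d$ for all $d$. At stage $i$, choose $d$ larger than all earlier choices and the lengths of all earlier queries, such that
\[
p_i(|\chi_d|)\cdot2^{d/3}<2^{d-2}.
\]
Run $M_i$ on $\chi_d$ with solvers for $\Tz$ and the current version of $\Thid$. If it accepts, leave $F_d$ unchanged. If it rejects, note that its queries have total length at most $p_i(|\chi_d|)$. Since $|\Fz_d|\geq2^{d-2}$, some $Z_d\in\Fz_d$ changes none of the answers, and we add it to $F_d$.

In both cases $M_i$ is wrong on $\chi_d$, and later stages do not affect its run. The construction is effective, and each $F_d$ is final once a larger index has been chosen. So $\Thid$ is decidable, and is not polynomially combinable with $\Tz$.

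\smallskip\noindent\textbf{Self-combinability.}
Let $\T$ be $\Tz$ or $\Thid$, and let $\phi_1\wedge\phi_2$ be a purified cube of $\T\sqcup\T$. We check the $Q$-literals with the solver and remove them. Put $H=H^+_{\phi_1}\cup H^+_{\phi_2}$, and let $\epsilon$ be the least arrangement that satisfies the equalities in $H$.

We claim that if $S=\Arr(\phi_1)\cap\Arr(\phi_2)$ is non-empty, it has a member generated by $\epsilon$ and at most six pairs of variables. Testing all these arrangements with the solver then decides the cube in polynomial time.

Let $\alpha$ be minimal in $S$. Every arrangement between $\epsilon$ and $\alpha$ is in $\Mod(H)$. Write $X_1,X_2$ for the maps $X$ of the two atoms; a missing atom simply imposes no condition. Call a set of two distinct $\epsilon$-classes a \emph{link} if they lie in the same $\alpha$-class, and some pair $(x_i,y_i)$ of one of the atoms has a variable in each. We say that the link \emph{carries} that pair.

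By the definition of $H^+$, an $\alpha$-class meets at most one pair of each atom. So a link carries at most one pair of each atom, and an $\alpha$-class contains at most two links. Let $\epsilon_\Lambda$ be obtained from $\epsilon$ by merging along a set $\Lambda$ of links. Merging one link does not merge the two classes of a different link. Hence $X_j(\epsilon_\Lambda)$ consists of $X_j(\epsilon)$ and the pairs of atom $j$ carried by $\Lambda$. When $\Lambda$ is the set of all links, $X_j(\epsilon_\Lambda)=X_j(\alpha)$ for both $j$, and minimality gives $\alpha=\epsilon_\Lambda$.

There are three types of link, according to whether it carries a pair of the first atom only, of the second only, or of both. Suppose that three links have the same type, and remove $r\in\{1,2,3\}$ of them from $\Lambda$. Each $X_j$ then either stays the same or loses exactly $r$ elements, depending only on the type.
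\begin{itemize}
\item For $\Tz$, the choice $r=3$ preserves both sizes modulo $3$.
\item For $\Thid$, each $X_j$ that changes has size divisible by $3$ for just one value of $r$. For some $r$, therefore, every $X_j$ that changes has size not divisible by $3$.
\end{itemize}
In either case we obtain a member of $S$ strictly below $\alpha$, a contradiction. So there are at most two links of each type, which proves the claim. \qed

\section{Proof of \Cref{prop:indep}}

\noindent\textbf{Stable infiniteness.}
The theory with the single axiom $\forall x\,\forall y.\ x=y$ is Horn-solvable and has defect at most $1$, but is not stably infinite.

\smallskip\noindent\textbf{Polynomial defect.}
Let $\T$ be the union of Presburger arithmetic and $\Tuf$. It is decidable and stably infinite by \Cref{lem:no}. It is Horn-solvable, since it can encode Horn clauses with its own fresh symbols. Presburger arithmetic is complete, and it is not convex, as the cube $y=x+1\wedge x\leq z\wedge z\leq y$ shows. By \Cref{thm:complete} its defect is not polynomial, and its cubes have the same spectra in $\T$.

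\smallskip\noindent\textbf{Horn-solvability.}
Take $\T[F]$ with each $F_d$ equal to $\Fnz_d$ or $\Fnz_d\cup\{Z_d\}$, this time without the predicates $Q$. As in Appendix~\ref{app:pair}, it is stably infinite and has polynomial defect.

A query $\psi$ to its solver is affected by at most one choice of $Z_d$. To see this, suppose that $\Mod(H^+_\psi)$ is non-empty, with least element $\epsilon$, and contains some $\alpha$ with $X(\alpha)\neq X(\epsilon)$. Merge in $\epsilon$ one pair $i\in X(\alpha)\setminus X(\epsilon)$. The result lies below $\alpha$, so it is in $\Mod(H^+_\psi)$, and its image under $X$ is $X(\epsilon)\cup\{i\}$. One of $X(\epsilon)$ and $X(\epsilon)\cup\{i\}$ is in $\Fnz_d$, so $\psi$ is satisfiable whatever $Z_d$ is. If there is no such $\alpha$, only the choice $Z_d=X(\epsilon)$ can matter.

For $d=3e$, divide $[d]$ into $e$ triples. Consider the instance of the Horn problem given by an $R_d$-atom on distinct variables, and the clauses $x_i=y_i\to x_j=y_j$ for all $i,j$ in a common triple. It is solvable exactly when $F_d$ contains one of the $2^e$ unions of triples.

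Now repeat the construction of Appendix~\ref{app:pair} on these instances. At stage $i$, take $e$ so large that $M_i$ runs for fewer than $2^e$ steps. If it rejects, let $Z_d$ be a union of triples that affects none of its queries. The resulting theory is decidable and is not Horn-solvable. \qed

\end{document}
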